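\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\bk}{\mathbf k}
\newcommand{\NA}{{\rm NA}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[The weighted stability criterion for spherical varieties]
{A short proof of the weighted stability criterion for $\mathbb Q$-Fano spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14M27; Secondary: 14J45, 32Q26}
\keywords{Spherical variety, test configuration, weighted K-stability, Ding stability.}

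\begin{abstract}
Let $X$ be a $\mathbb Q$-Fano spherical variety and $g$ a positive continuous weight. Li, Li and Wang proved that uniform $g$-Ding stability, uniform $g$-K-stability and equivariant $g$-K-polystability of $X$ are all equivalent to a condition on the weighted barycenter of the moment polytope. We give a short proof of this theorem. It treats all equivariant test configurations directly, without classifying them, and uses neither a compactness argument nor the minimal model program. It also gives the best constant of uniform Ding stability.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a complex $\mathbb Q$-Fano variety of dimension $n$ with an action of a torus $T$. The action lifts canonically to $L=-K_X$, and we write $\Delta$ for the moment polytope of this lifting. Given a positive function $g$ on $\Delta$, a \emph{K\"ahler-Ricci $g$-soliton} is a solution $\omega\in2\pi c_1(X)$ of
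$${\rm Ric}(\omega)=\omega+\sqrt{-1}\partial\bar\partial\ln g(\mathbf m_\omega),$$
where $\mathbf m_\omega$ is the moment map. K\"ahler-Einstein metrics correspond to $g=1$. For smooth $g$, Han-Li \cite{HL} characterized the existence of a solution by a uniform stability condition on test configurations.

Suppose that $X$ is spherical under a connected reductive group $G$, with open orbit $G/H$. Stability can then be read off from the moment polytope $\Delta_+$ of the $G$-action and the valuation cone $\cV(G/H)$. Delcroix \cite{De20} discovered this for K\"ahler-Einstein metrics and K\"ahler-Ricci solitons. Our subject is the general criterion, which is due to Li-Li-Wang \cite[Theorem 1.3]{LLW}. The notation is explained in Sections 2 and 3.

\begin{thm}\label{main}
Let $X$ be a $\mathbb Q$-Fano $G$-spherical variety, $T\subset{\rm Aut}^0_G(X)$ a torus, and $g>0$ a continuous function on $\Delta$. Put $\mathbb G=G\times{\rm Aut}^0_G(X)$. The following conditions are equivalent:
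\begin{itemize}
\item[(1)] The weighted barycenter satisfies
\begin{align}\label{bar}
\mathbf b_g(\Delta_+):=\frac1{V_g}\int_{\Delta_+}\lambda\, g\pi\,d\lambda\in\kappa_P+{\rm RelInt}(-\cV(G/H))^\vee;
\end{align}
\item[(2)] $X$ is $\mathbb G$-uniformly $g$-Ding stable;
\item[(3)] $X$ is $\mathbb G$-uniformly $g$-K-stable;
\item[(4)] $X$ is $\mathbb G$-equivariantly $g$-K-polystable.
\end{itemize}
\end{thm}

The proof in \cite{LLW} starts from the classification of equivariant test configurations \cite{De23,LL}. It determines the spherical data of the auxiliary bundles that define the weighted functionals, changes the lifting of $T$ to make these bundles ample, and evaluates each functional by intersection theory on spherical varieties. Uniformity is then obtained by contradiction, from a compactness property of concave functions.

Yin \cite{Yin} found a valuative approach, which shows that (1) is equivalent to weighted Ding polystability, and to its uniform version, for \emph{special} test configurations. To reach arbitrary test configurations from there, one uses general theorems that rest on the minimal model program. Zheng \cite{Zh} simplified the computation of the unweighted equivariant stability threshold, which detects semistability.

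The proof below is direct and effective. Let $\gamma_1,\dots,\gamma_l$ be the spherical roots and $\cV_z$ the linear part of $\cV(G/H)$. Choose rational linear forms $\omega_i$ with $\omega_i(\gamma_j)=-\delta_{ij}$, and set
\begin{align}\label{beta-h}
\beta_i=-\omega_i(\mathbf b_g(\Delta_+)-\kappa_P),\qquad
h_i=\inf_{\xi\in\cV_z}\ \max_{\Delta_+-\kappa_P}(\omega_i+\xi).
\end{align}

\begin{thm}\label{sharp}
Assume \eqref{bar}. If $l\geq1$, the best constant of uniform stability, both in {\rm(2)} and in {\rm(3)}, is
$$\epsilon_0=\min_{1\leq i\leq l}\frac{\beta_i}{\beta_i+h_i}.$$
If $l=0$, the weighted Ding functional equals the reduced weighted J-functional on every $\mathbb G$-equivariant test configuration.
\end{thm}

Our method is to follow one section, Brion's anticanonical section $s$, along the test configuration. Let $c_a$ be its normalized orders along the components of the central fibre. Up to the same energy term, the Ding functional is the \emph{minimum} of the $c_a$ and the Mabuchi functional is an \emph{average} of them. The weights of this average are never needed, so there is no need to study the components, or the auxiliary bundles, as spherical varieties. Moreover, a component with minimal $c_a$ gives an affine upper bound for the filtration of the test configuration. Integrating this bound estimates the Ding functional from below, and maximizing it estimates the J-functional from above. This proves uniform stability.

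Several ingredients come from earlier work. Attaching a concave function to a test configuration goes back to \cite{Do,AK,De23}. The divisor identity \eqref{key} and the formulas \eqref{EJD} appear in \cite{LLW}, which takes the log canonical threshold from \cite{LL}; we prove them here from the definitions. Weyl's formula is used as in \cite{De23,Yin}. The comparison of a minimum with an average is the argument of Berman \cite{Be} and Boucksom-Hisamoto-Jonsson \cite[Section 7]{BHJ} for $g=1$. The closest precedents we know for the estimate in Lemma \ref{convex} are the convexity arguments for toric varieties in \cite{Yao,NSY} and the case of affine functions in \cite{Yin}. Apart from generalities on test configurations and standard algebraic geometry, we quote only the classical facts (S1)--(S4) of Section 3.1. The results of \cite{LLW} on modified Futaki invariants play no role in Theorem \ref{main} and are not discussed.

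Section 2 fixes the definitions. Section 3 attaches a concave function to each equivariant test configuration, and Section 4 relates the functionals to this function. Both theorems are proved in Section 5. The Appendix contains a counting formula for weighted volumes.

\section{The notions of stability}

Write $R_p={\rm H}^0(X,pL)$ and $R=\bigoplus_pR_p$. Throughout, $p$ runs over the multiples of a sufficiently divisible positive integer.

All test configurations $(\cX,\cL)$ of $(X,L)$ are normal and compactified, with projection $t:\cX\to\mathbb P^1$, and $\cL$ is a relatively ample $\mathbb Q$-line bundle. Away from the central fibre $\cX_0$ we identify $(\cX,\cL)$ with $(X,L)\times(\mathbb P^1\setminus\{0\})$, where $\mathbb C^*$ acts on the second factor. The test configuration is \emph{equivariant} for a group acting on $X$ if the action on the first factor extends to $(\cX,\cL)$.

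A section $\sigma\in R_p$ pulls back to a rational section $\bar\sigma$ of $p\cL$. For $j\in\mathbb Z$, put
$$\cF^jR_p=\{\sigma\in R_p\mid t^{-j}\bar\sigma\text{ is regular along }\cX_0\}.$$
Decomposing sections under $\mathbb C^*$ gives
\begin{align}\label{rees}
{\rm H}^0(\cX\setminus\cX_\infty,p\cL)=\bigoplus_{j\in\mathbb Z}t^{-j}\cF^jR_p,\qquad
{\rm H}^0(\cX,p\cL)=\bigoplus_{j\geq0}t^{-j}\cF^jR_p.
\end{align}
Thus $\cX\setminus\cX_\infty$ is the Proj of the Rees algebra $\bigoplus_{p,j}t^{-j}\cF^jR_p$. Conversely, every multiplicative $\mathbb Z$-filtration of $R$ with finitely generated Rees algebra defines in this way a test configuration, possibly non-normal \cite[Section 2.5]{BHJ}.

A \emph{product} test configuration is $(X,L)\times\mathbb C$ with the diagonal action given by a one-parameter subgroup of some ${\rm Aut}(X,pL)$. Equivalently, $\cF^j=\bigoplus_{i\geq j}R^{(i)}$ for an algebra grading $R=\bigoplus_iR^{(i)}$ compatible with the $R_p$. We say that $(\cX,\cL)$ is \emph{of product type} if its normalized base change by some $t\mapsto t^d$ is a product.

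\subsection{The $g$-weighted non-Archimedean functionals}
We use the definitions of \cite{HL}, normalized as in \cite[Section 2.1]{LLW}. Identify $T$ with $(\mathbb C^*)^r$. For $\bk\in\mathbb N^r$ and a projective $T$-variety $Z$ of dimension $d$, let
$$Z^{[\bk]}=\Big(Z\times\prod_{i=1}^r(\mathbb C^{k_i+1}\setminus\{0\})\Big)\Big/T.$$
This is a locally trivial bundle with fibre $Z$ over $\mathbb P^{[\bk]}=\prod_i\mathbb P^{k_i}$. Linearized sheaves, invariant divisors and invariant rational sections on $Z$ all descend to $Z^{[\bk]}$. For a $T$-linearized $\mathbb Q$-line bundle $A$ and the monomial $g(\theta)=\theta^{\bk}$, set
$$\vol_g(Z,A)=\frac{\bk!}{(d+|\bk|)!}(A^{[\bk]})^{d+|\bk|},\qquad \bk!=\prod_ik_i!,\quad|\bk|=\sum_ik_i.$$

Let $(\cX,\cL)$ be $T$-equivariant. The relative log canonical class
$$K^{\log}_{\cX/\mathbb P^1}=K_{\cX/\mathbb P^1}+\cX_{0,\rm red}-\cX_0=K_\cX+\cX_{0,\rm red}+\cX_\infty$$
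carries a canonical linearization. For $g=\theta^\bk$ and $N=n+|\bk|$, define
\begin{align}
V_g&=\vol_g(X,L),\qquad V_g{\rm E}_g^\NA=\vol_g(\cX,\cL),\notag\\
V_g{\rm M}_g^\NA&=\frac{\bk!}{N!}(K^{\log}_{\cX/\mathbb P^1})^{[\bk]}\cdot(\cL^{[\bk]})^N+N\vol_g(\cX,\cL).\label{M-def}
\end{align}
The right-hand sides are extended to polynomials $g$ by linearity, and to $g\in C^0(\Delta)$ by uniform approximation. For $g>0$ one then sets
\begin{align*}
{\rm J}_g^\NA&=\frac{\cL\cdot L_{\mathbb P^1}^n}{L^n}-{\rm E}_g^\NA,\qquad
{\rm D}_g^\NA={\rm L}^\NA-{\rm E}_g^\NA,\\
{\rm L}^\NA&=\sup\{c\mid(\cX,\Gamma+(1+c)\cX_0)\text{ is sub-log canonical}\}.
\end{align*}
Here $L_{\mathbb P^1}$ is the pull-back of $L$ to $X\times\mathbb P^1$, the intersection is taken on a common model, and $\Gamma$ is the $\mathbb Q$-divisor supported on $\cX_0$ that represents $-(\cL+K_{\cX/\mathbb P^1})$.

\subsection{Variants of stability}
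Let $\mathbb G$ be as in Theorem \ref{main}. The group $S={\rm Aut}_G^0(X)$ is a torus, and it is the image in ${\rm Aut}(X)$ of the connected centre of $\mathbb G$. The \emph{twist} of a $\mathbb G$-equivariant test configuration by a one-parameter subgroup $\xi$ of $S$ is obtained by composing the $\mathbb C^*$-action over $\mathbb C$ with $\xi$. It shifts the filtration on each weight space of $\xi$ by the corresponding weight. For rational $\xi$, one defines ${\rm J}_g^\NA$ of the twist by making a base change of suitable order $d$, twisting by $d\xi$ and dividing by $d$. For real $\xi$ one uses continuity. The \emph{reduced J-functional} ${\rm J}^\NA_{g,\rm red}$ is the infimum of ${\rm J}_g^\NA$ over all twists.

\begin{defi}\label{def-stab}
The variety $X$ is $\mathbb G$-uniformly $g$-Ding stable if, for some $\epsilon>0$, we have ${\rm D}_g^\NA\geq\epsilon\,{\rm J}^\NA_{g,\rm red}$ on all $\mathbb G$-equivariant test configurations. It is $\mathbb G$-uniformly $g$-K-stable if the same holds with ${\rm M}_g^\NA$ in place of ${\rm D}_g^\NA$. It is $\mathbb G$-equivariantly $g$-K-polystable if ${\rm M}_g^\NA\geq0$ on all such test configurations, with equality exactly for those of product type.
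\end{defi}

\begin{rem}
Since ${\rm M}_g^\NA$ is homogeneous under base change, its vanishing can only detect products up to base change. One may instead define polystability by allowing only reduced central fibres and asking for genuine products. Our proof covers this convention as well: see the last assertion of Lemma \ref{product}, and note that the implication $(4)\Rightarrow(1)$ uses only reduced central fibres.
\end{rem}

\section{$\mathbb Q$-Fano $G$-spherical varieties}

\subsection{Preliminaries on spherical varieties}
Fix a Borel subgroup $B\subset G$. Let $\mathfrak M$ be the lattice of weights of $B$-eigenfunctions in $\mathbb C(X)$, let $r_0$ be its rank, and let $\mathfrak N$ be its dual. The eigenfunction $\varphi_\chi$ of weight $\chi$ is unique up to a scalar. A valuation $v$ of $\mathbb C(X)$ defines the linear form $v(\chi)=v(\varphi_\chi)$ on $\mathfrak M$. We use four classical facts.

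\begin{itemize}
\item[(S1)] (\cite{Br90,Kn}.) This identifies the $G$-invariant $\mathbb Q$-valued valuations with the rational points of the cone
$$\cV=\cV(G/H)=\{v\in\mathfrak N_{\mathbb R}\mid v(\gamma_i)\leq0,\ 1\leq i\leq l\},$$
where the spherical roots $\gamma_i\in\mathfrak M$ are linearly independent.

\item[(S2)] (\cite[Section 6]{Kn}, \cite[Section 21]{Ti}.) The group $S={\rm Aut}^0_G(X)$ is a torus. Its lattice of one-parameter subgroups is $\mathfrak N\cap\cV_z$, where $\cV_z=\cV\cap(-\cV)$, and $\xi$ acts on $\varphi_\chi$ with weight $\xi(\chi)$.

\item[(S3)] (\cite[Section 4]{Br97}, \cite[Section 4]{GH}.) Let $P$ be the stabilizer of the open $B$-orbit and $\kappa_P$ the sum of the roots of its unipotent radical. There is a $B$-eigensection $s$ of $-K_{G/H}$ of weight $\kappa_P$. On \emph{every} normal equivariant embedding of $G/H$ we have $\dv s=\sum n_DD$, where $D$ runs over the $B$-stable prime divisors, all $n_D\geq1$, and $n_D=1$ if $D$ is $G$-stable.

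\item[(S4)] (\cite{Br89}, \cite[Section 17]{Ti}.) The moment polytope is $\Delta_+=\kappa_P+Q$, where $Q\subset\mathfrak M_{\mathbb R}$ is defined by the inequalities ${\rm ord}_D+n_D\geq0$ for the $B$-stable prime divisors $D\subset X$. Moreover
$$R_p=\bigoplus_{\chi\in pQ\cap\mathfrak M}V_{p,\chi},$$
where $V_{p,\chi}$ is the simple $G$-module with highest weight vector $\varphi_\chi s^p$, of weight $p\kappa_P+\chi$.
\end{itemize}

In particular $0$ is an interior point of $Q$. The summands of $R_p$ are pairwise non-isomorphic. Hence each $G$-submodule of $R_p$ is a sum of some of them, and $S$ acts on each of them by a character. The character of $T$ on $V_{p,\chi}$ is that of $\varphi_\chi s^p$, so it equals $p\,\mathfrak r(\chi/p)$ for an affine map $\mathfrak r:Q\to\Delta$. Through $\mathfrak r$ we view $g$ as a function on $Q$. Functions on $Q$ and on $\Delta_+$ are identified by translation.

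Let $\pi(\lambda)=\prod_\alpha\langle\alpha,\lambda\rangle/\langle\alpha,\rho\rangle$, where $\alpha$ runs over the positive roots not orthogonal to $\Delta_+$ and $\rho$ is half the sum of all positive roots. It is positive in the interior of $\Delta_+$. Since $\dim R_p$ grows like $p^n$, Weyl's dimension formula reads
\begin{align}\label{weyl}
\dim V_{p,\chi}=p^{n-r_0}\big(\pi(\kappa_P+\chi/p)+O(p^{-1})\big),
\end{align}
uniformly in $\chi$. Normalize the Lebesgue measure $d\lambda$ by $\mathfrak M$, and let $\mu$ be the probability measure on $Q$ proportional to $g\pi\,d\lambda$. Its support is all of $Q$.

\subsection{Equivariant normal test configurations}
Let $(\cX,\cL)$ be a $\mathbb G$-equivariant test configuration, and write $\cX_0=\sum_am_aE_a$ with $E_a$ prime. Set
\begin{align}\label{f-def}
\nu_a=\frac{{\rm ord}_{E_a}}{m_a},\qquad v_a=\nu_a|_{\mathbb C(X)},\qquad c_a=\nu_a(\bar s),\qquad f=\min_a(v_a+c_a):Q\to\mathbb R.
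\end{align}
Here $\nu_a(\bar s)$ means $\nu_a(\overline{s^p})/p$. As $\mathbb G$ is connected, it preserves each $E_a$. So $v_a\in\cV$ and $m_av_a\in\mathfrak N$.

\begin{lem}\label{function}
We have $V_{p,\chi}\subset\cF^jR_p$ if and only if $j\leq pf(\chi/p)$. Furthermore,
\begin{align}\label{key}
\cL+K^{\log}_{\cX/\mathbb P^1}=\sum_am_ac_aE_a
\end{align}
as $T$-linearized $\mathbb Q$-divisor classes.
\end{lem}

\begin{proof}
The subspace $\cF^jR_p$ is $G$-stable, so it contains $V_{p,\chi}$ if and only if it contains $\varphi_\chi s^p$. Since $\cX$ is normal, this means that
$$\nu_a(t^{-j}\varphi_\chi\bar s^p)=-j+v_a(\chi)+pc_a\geq0\quad\text{for all }a.$$
This is the first assertion.

The variety $\cX$ is an embedding of the spherical $G\times\mathbb C^*$-space $G/H\times\mathbb C^*$. The section that (S3) attaches to this space is $\hat s=s\wedge t\partial_t$, because an eigensection is determined up to a scalar by its weight. Let $\mathfrak d$ be the closure of $\dv_X(s)\times\mathbb C^*$ in $\cX$. Then
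\begin{align}\label{div}
\dv\hat s=\mathfrak d+\cX_{0,\rm red}+\cX_\infty,\qquad \dv\bar s=\mathfrak d+\sum_am_ac_aE_a.
\end{align}
Subtracting gives \eqref{key}. The linearizations agree because $\bar s/\hat s=dt/t$ is $T$-invariant.
\end{proof}

A normalized base change of order $d$ replaces $f$ by $d\cdot f$, since the normalized valuation of a component above $E_a$ restricts to $d\nu_a$. By Lemma \ref{function} and (S2), twisting by $\xi\in\mathfrak N\cap\cV_z$ replaces $f$ by $f+\xi$, up to an additive constant.

We only need to construct test configurations with linear $f$. These are the degenerations used in \cite{De20}. The finite generation argument is classical (cf. \cite{Po}).

\begin{lem}\label{exist}
For each $v\in\cV\cap\mathfrak N$ there is a $\mathbb G$-equivariant test configuration $(\cX_v,\cL_v)$ with reduced irreducible central fibre and with $f=v$.
\end{lem}

\begin{proof}
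View $v$ as a $G$-invariant valuation, and put $w(\sigma)=v(\sigma/s^p)$ for $\sigma\in R_p$. Up to a constant depending only on $p$, this is the vanishing order of $\sigma$ along $v$, so it is $G$-invariant. Therefore, for every real $x$,
$$\cF^xR_p:=\{w\geq x\}=\bigoplus_{v(\chi)\geq x}V_{p,\chi}.$$
Thus $w$ has integer values and $\cF$ is a $\mathbb G$-stable multiplicative filtration. Let $\mathcal R$ be its Rees algebra.

The highest weight vectors $t^{-j}\varphi_\chi s^p$ of $\mathcal R$ are indexed by the lattice points of the rational polyhedral cone $\{p\geq0,\ \chi\in pQ,\ j\leq v(\chi)\}$. By Gordan's lemma they are, up to scalars, monomials in finitely many of them. The $G$-modules spanned by these finitely many vectors generate a $G$-stable subalgebra containing every $t^{-j}\varphi_\chi s^p\in\mathcal R$. This subalgebra is $\mathcal R$, so $\mathcal R$ is finitely generated.

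Since $w(\sigma\sigma')=w(\sigma)+w(\sigma')$, the ring $\mathcal R/t\mathcal R={\rm gr}_\cF R$ is a domain. Finally, $\mathcal R$ is normal. Indeed, $\mathcal R[t^{-1}]=R[t^{\pm1}]$ is normal, and if $u/t^e$ were integral over $\mathcal R$ with $e>0$ and $u\in\mathcal R\setminus t\mathcal R$, then a power of $u$ would lie in $t\mathcal R$. So ${\rm Proj}\,\mathcal R$ gives the required test configuration, and $f=v$ by Lemma \ref{function}.
\end{proof}

\begin{lem}\label{product}
A $\mathbb G$-equivariant test configuration is of product type if and only if $f=\xi+c$ on $Q$ for some $\xi\in\cV_z$ and $c\in\mathbb R$. If this holds and $\cX_0$ is reduced, then it is a product.
\end{lem}

\begin{proof}
Suppose that $f=\xi+c$. Then $(\xi,c)=(v_a,c_a)$ for some $a$, and after a base change of order $m_a$ we have $\xi\in\mathfrak N\cap\cV_z$. No base change is needed if $\cX_0$ is reduced. By (S2), giving $V_{p,\chi}$ the degree $\xi(\chi)+pc$ defines an algebra grading of $R$. It splits $\cF$ by Lemma \ref{function}.

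For the converse we may assume that $\cF$ is split by an algebra grading $\bigoplus R^{(i)}$. Let $\delta$ be the derivation of $R$ equal to $i$ on $R^{(i)}$. It satisfies $(\delta-j)\cF^j\subset\cF^{j+1}$ for all $j$. As $G$ preserves $\cF$, so does the average $\bar\delta$ of the conjugates of $\delta$ under a maximal compact subgroup of $G$, and $(\bar\delta-j)\cF^j\subset\cF^{j+1}$ as well. The derivation $\bar\delta$ commutes with $G$. It is therefore a scalar on $V_{p,\chi}$, and this scalar must be the integer $\lfloor pf(\chi/p)\rfloor$. Hence $\bar\delta$ generates a $\mathbb C^*$-action on $R$ commuting with $G$, and so a one-parameter subgroup $\xi$ of $S$. The weight of $\varphi_\chi=\varphi_\chi s^p/s^p$ is
$$\xi(\chi)=\lfloor pf(\chi/p)\rfloor-\lfloor pf(0)\rfloor.$$
Dividing by $p$ and letting $p\to\infty$ gives $f=\xi+f(0)$.
\end{proof}

\section{The $g$-weighted functionals of equivariant test configurations}

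For a continuous function $f$ on $Q$, put
$$\mathcal J(f)=\max_Qf-\int_Qf\,d\mu,\qquad\mathcal D(f)=f(0)-\int_Qf\,d\mu.$$

\begin{prop}\label{functionals}
We have $V_g=\int_{\Delta_+}g\pi\,d\lambda$. For a $\mathbb G$-equivariant test configuration with function $f$,
\begin{align}\label{EJD}
{\rm E}_g^\NA=\int_Qf\,d\mu,\qquad{\rm J}_g^\NA=\mathcal J(f),\qquad{\rm D}_g^\NA=\mathcal D(f).
\end{align}
Moreover ${\rm M}_g^\NA\geq{\rm D}_g^\NA$, with equality if $\cX_0$ is irreducible.
\end{prop}

\begin{proof}
The divisors $\cX_0^{[\bk]}$ and $\cX_\infty^{[\bk]}\cong X^{[\bk]}$ are two fibres of $\cX^{[\bk]}\to\mathbb P^1$. Hence, for polynomial $g$,
\begin{align}\label{fibres}
\sum_am_a\vol_g(E_a,\cL)=V_g,\qquad\vol_g(\cX,\cL+c\cX_0)=\vol_g(\cX,\cL)+cV_g.
\end{align}
It follows that adding $c\cX_0$ to $\cL$ adds $c$ to $f$ and to ${\rm E}_g^\NA$, and leaves ${\rm J}_g^\NA$, ${\rm D}_g^\NA$ and ${\rm M}_g^\NA$ unchanged. So we may assume that $\cL$ is ample and $f>0$.

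By \eqref{rees}, the $T$-weights of ${\rm H}^0(\cX,p\cL)$ lie in $p\Delta$. The same holds for ${\rm H}^0(E_a,p\cL)$, which is a quotient of this space for large $p$. Thus Lemma \ref{count} of the Appendix applies to $X$, $\cX$ and all $E_a$.

\emph{Step-1. The energy.} By \eqref{rees} and Lemma \ref{function}, the module $V_{p,\chi}$ occurs $\lfloor pf(\chi/p)\rfloor+1$ times in ${\rm H}^0(\cX,p\cL)$. Lemma \ref{count} and \eqref{weyl} express the weighted volume as a limit of Riemann sums:
$$\vol_g(\cX,\cL)=\lim_{p\to\infty}\sum_{\chi\in pQ\cap\mathfrak M}g(\chi/p)\,\frac{\lfloor pf(\chi/p)\rfloor+1}{p}\,\frac{\dim V_{p,\chi}}{p^n}=\int_{\Delta_+}fg\pi\,d\lambda.$$
In the same way $V_g=\int_{\Delta_+}g\pi\,d\lambda$. This gives ${\rm E}_g^\NA$.

\emph{Step-2. The J-functional.} On the normalized graph of $\cX\dashrightarrow X\times\mathbb P^1$, the difference $\cL-L_{\mathbb P^1}$ is a $\mathbb Q$-divisor supported over $t=0$. Let $\tau$ be its coefficient along the strict transform $E$ of $X\times\{0\}$. The projection formula gives $\cL\cdot L_{\mathbb P^1}^n=\tau L^n$.

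For $0\neq\sigma\in\cF^jR_p$, the section $t^{-j}\bar\sigma$ has order $p\tau-j$ along $E$. These sections generate $p\cL$ over $\mathbb C$, so the least of these orders is $0$. Hence $p\tau=\max_\chi\lfloor pf(\chi/p)\rfloor$, and letting $p\to\infty$ gives $\tau=\max_Qf$.

\emph{Step-3. The Ding functional.} We must show that ${\rm L}^\NA=\min_ac_a$, since this minimum is $f(0)$. By \eqref{key},
$$\Gamma_c:=\Gamma+(1+c)\cX_0=\sum_a\big(1+m_a(c-c_a)\big)E_a.$$
If $c>\min_ac_a$, some coefficient exceeds $1$, and $(\cX,\Gamma_c)$ is not sub-log canonical.

Let $c=\min_ac_a$. We compare $\Gamma_c$ with the anticanonical divisor, as in \cite{AB}. By \eqref{div} we have $\Gamma_c\leq\dv_\cX\hat s$. Take a $G\times\mathbb C^*$-equivariant log resolution $\psi:\cY\to\cX$ of $(\cX,\cX_0)$ and write $K_\cY+\Gamma'=\psi^*(K_\cX+\Gamma_c)$. Then
$$\Gamma'=\dv_\cY\hat s-\psi^*(\dv_\cX\hat s-\Gamma_c)\leq\dv_\cY\hat s.$$
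The components of $\Gamma'$ are $G\times\mathbb C^*$-stable, so $\hat s$ has order $1$ along them, by (S3) applied to $\cY$. Thus $\Gamma'$ has simple normal crossing support and coefficients at most $1$. Hence $(\cX,\Gamma_c)$ is sub-log canonical.

\emph{Step-4. The Mabuchi functional.} Let $g=\theta^\bk$ for the moment, and insert \eqref{key} into \eqref{M-def}. The term $-\cL$ contributes $-(N+1)\vol_g(\cX,\cL)$, so
$$V_g{\rm M}_g^\NA=\sum_ac_am_a\vol_g(E_a,\cL)-\vol_g(\cX,\cL).$$
The degree of $g$ has cancelled. By linearity and Lemma \ref{count}, this identity and \eqref{fibres} hold for all continuous $g$. For $g>0$, the numbers $q_a=m_a\vol_g(E_a,\cL)/V_g$ are non-negative by Lemma \ref{count} and have sum $1$ by \eqref{fibres}. Therefore
$${\rm M}_g^\NA-{\rm D}_g^\NA=\sum_aq_ac_a-\min_ac_a\geq0,$$
and equality holds when there is only one component.
\end{proof}

Let $b=\mathbf b_g(\Delta_+)-\kappa_P$, which is the barycenter of $\mu$. We record two consequences. The effect of base changes and twists on $f$ gives
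\begin{align}\label{Jred}
{\rm J}^\NA_{g,\rm red}=\inf_{\xi\in\cV_z}\mathcal J(f+\xi).
\end{align}
For the test configurations of Lemma \ref{exist},
\begin{align}\label{linear}
{\rm M}_g^\NA(\cX_v,\cL_v)={\rm D}_g^\NA(\cX_v,\cL_v)=-v(b).
\end{align}

\section{The stability criterion}

Recall $\omega_i$, $\beta_i$ and $h_i$ from \eqref{beta-h}. By (S1) we have $\cV=\cV_z+\sum_i\mathbb R_{\geq0}\omega_i$, and $(-\cV)^\vee$ is the cone spanned by the $\gamma_i$. So \eqref{bar} is equivalent to
\begin{align}\label{bar2}
\xi(b)=0\ \text{ for all }\xi\in\cV_z,\qquad\beta_i=-\omega_i(b)>0\ \text{ for all }i.
\end{align}
The function $h(v)=\inf_{\xi\in\cV_z}\max_Q(v+\xi)$ is non-negative because $0\in Q$. It is sublinear, it vanishes on $\cV_z$, and $h(\omega_i)=h_i$.

\begin{lem}\label{convex}
Assume \eqref{bar2}. Put $C=\max_ih_i/\beta_i$, with $C=0$ if $l=0$. If $f=\min_a(v_a+c_a)$ is a finite minimum with all $v_a\in\cV$, then
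$$\inf_{\xi\in\cV_z}\mathcal J(f+\xi)\leq(1+C)\,\mathcal D(f).$$
\end{lem}

\begin{proof}
Choose $a$ with $c_a=f(0)$ and put $v=v_a$. Then
$$f\leq f(0)+v\quad\text{on }Q.$$
Integrating this inequality gives $-v(b)\leq\mathcal D(f)$. Adding $\xi\in\cV_z$ to it and taking maxima gives $\mathcal J(f+\xi)\leq\mathcal D(f)+\max_Q(v+\xi)$, because $\int\xi\,d\mu=\xi(b)=0$. So the infimum is at most $\mathcal D(f)+h(v)$. Finally, write $v\in\cV_z+\sum_ix_i\omega_i$ with $x_i\geq0$. Then
\[h(v)\leq\sum_ix_ih_i\leq C\sum_ix_i\beta_i=-Cv(b)\leq C\,\mathcal D(f).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1)$\Rightarrow$(2): By Proposition \ref{functionals}, \eqref{Jred} and Lemma \ref{convex}, we can take $\epsilon=(1+C)^{-1}$.

(2)$\Rightarrow$(3): This follows from ${\rm M}_g^\NA\geq{\rm D}_g^\NA$, with the same $\epsilon$.

(3)$\Rightarrow$(4): Since $\mathcal J\geq0$, we have ${\rm M}_g^\NA\geq0$ on all $\mathbb G$-equivariant test configurations. Suppose that ${\rm M}_g^\NA(\cX,\cL)=0$. Then the infimum in \eqref{Jred} is $0$. As $\mu$ has full support, $\mathcal J$ vanishes only on constant functions. By homogeneity,
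$$\mathcal J(f+\xi)\geq\mathcal J(\xi)-(\max_Qf-\min_Qf)\to+\infty\quad\text{as }\xi\to\infty.$$
So the infimum is attained, and $f+\xi$ is constant for some $\xi\in\cV_z$. By Lemma \ref{product}, $(\cX,\cL)$ is of product type.

Conversely, let $(\cX,\cL)$ be of product type. Then $f=\xi+c$ with $\xi\in\cV_z$. Also $\cX_0$ is irreducible, being the image of the central fibre of a product. Hence ${\rm M}_g^\NA=\mathcal D(f)=-\xi(b)$. Applying \eqref{linear} and ${\rm M}_g^\NA\geq0$ to $\pm v$, for $v\in\mathfrak N\cap\cV_z$, shows that $\cV_z$ annihilates $b$. So ${\rm M}_g^\NA(\cX,\cL)=0$.

(4)$\Rightarrow$(1): By \eqref{linear}, we have $-v(b)\geq0$ for all $v\in\cV\cap\mathfrak N$. By Lemma \ref{product}, the inequality is strict if $v\notin\cV_z$. Taking for $v$ the elements of $\mathfrak N\cap\cV_z$, and then positive multiples of the $\omega_i$, gives \eqref{bar2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
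Let $l\geq1$. We have just seen that (2) and (3) hold with the constant $(1+C)^{-1}=\epsilon_0$. Choose $d>0$ with $v=d\omega_i\in\mathfrak N$. On $(\cX_v,\cL_v)$, formulas \eqref{Jred} and \eqref{linear} give
$${\rm M}_g^\NA={\rm D}_g^\NA=d\beta_i,\qquad{\rm J}^\NA_{g,\rm red}=d(h_i+\beta_i).$$
So no larger constant works. If $l=0$, Lemma \ref{convex} gives ${\rm J}^\NA_{g,\rm red}\leq{\rm D}_g^\NA$. The reverse inequality holds because $\max_Q(f+\xi)\geq f(0)$ and $\xi(b)=0$.
\end{proof}

\begin{rem}
Let ${\rm SL}_2$ act diagonally on $X=\mathbb P^1\times\mathbb P^1$, and take $g=1$. With $\alpha$ the positive root, we have $\gamma_1=\kappa_P=\alpha$, $\Delta_+=[0,2]\alpha$ and $\mathbf b_g(\Delta_+)=\frac43\alpha$. Thus $\beta_1=\frac13$, $h_1=1$ and $\epsilon_0=\frac14$.
\end{rem}

\section{Appendix: A lemma on weighted volumes}

The following lemma is the algebraic form of the description of weighted volumes by Duistermaat-Heckman measures in \cite{HL}. A similar count is made in \cite[Section 2.2]{LLW} after a change of lifting. Since we use only Euler characteristics, we need no positivity of $A^{[\bk]}$, and the lifting can stay fixed.

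\begin{lem}\label{count}
Let $Z$ be a projective $T$-variety of dimension $d$ and $A$ an ample $T$-linearized $\mathbb Q$-line bundle. Suppose that the weights of ${\rm H}^0(Z,pA)$ lie in $p\Delta$ for large $p$. Then $g\mapsto\vol_g(Z,A)$ extends to a positive continuous linear functional on $C^0(\Delta)$, and
\begin{align}\label{count-eq}
\vol_g(Z,A)=\lim_{p\to\infty}p^{-d}\sum_{\theta\in\mathbb Z^r}g(\theta/p)\dim{\rm H}^0(Z,pA)_\theta.
\end{align}
\end{lem}

\begin{proof}
For large $p$, the higher direct images of $pA^{[\bk]}$ on $\mathbb P^{[\bk]}$ vanish, by Serre vanishing on the fibre $Z$. Its direct image is the vector bundle associated with the $T$-module ${\rm H}^0(Z,pA)$, namely $\bigoplus_\theta{\rm H}^0(Z,pA)_\theta\otimes\mathcal O(\theta_1,\dots,\theta_r)$. Hence
$$\chi(Z^{[\bk]},pA^{[\bk]})=\sum_\theta\dim{\rm H}^0(Z,pA)_\theta\prod_{i=1}^r\frac{(\theta_i+1)\cdots(\theta_i+k_i)}{k_i!},$$
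whatever the signs of the $\theta_i$. The left-hand side is a polynomial in $p$ of degree at most $d+|\bk|$, and its coefficient in that degree is $(A^{[\bk]})^{d+|\bk|}/(d+|\bk|)!$. On the right, $\theta=O(p)$ and $\dim{\rm H}^0(Z,pA)=O(p^d)$. Dividing by $p^{d+|\bk|}$ and letting $p\to\infty$ gives \eqref{count-eq} for $g=\theta^\bk$, and hence for all polynomials.

The expressions under the limit in \eqref{count-eq} are integrals of $g$ against positive measures on $\Delta$ of bounded mass. The remaining assertions therefore follow from the Weierstrass approximation theorem.
\end{proof}

\end{document}
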